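\documentclass[reqno]{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dv}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[3D nematic liquid crystal flow]{An elementary proof of the global existence of weak
solutions of the nematic liquid crystal flow in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin and Wang proved that the simplified Ericksen-Leslie system in dimension three has a global
weak solution, obeying the energy inequality, for all finite energy data whose director takes
values in the closed upper hemisphere. We give a short, self-contained proof that is valid in
every domain of $\R^3$. The monotonicity formula, the small energy regularity theory and the
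blow-up analysis are replaced by a parabolic Hardy inequality, which comes from the logarithm
of the third component of the director.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a domain, that is, a connected open set. The subject of this paper is
the simplified Ericksen-Leslie system
\begin{equation}\label{EL}
\left\{
\begin{aligned}
\partial_t u+u\cdot\nabla u-\Delta u+\nabla P&=-\dv(\nabla d\odot\nabla d),\\
\dv u&=0,\\
\partial_t d+u\cdot\nabla d&=\Delta d+|\nabla d|^2d,
\end{aligned}
\right.
\qquad\text{in }\Omega\times(0,\infty),
\end{equation}
supplemented by
\begin{equation}\label{IBC}
(u,d)=(u_0,d_0)\ \text{ at } t=0,\qquad (u,d)=(0,d_0)\ \text{ on }\partial\Omega\times(0,\infty).
\end{equation}
The unknowns are the velocity $u\in\R^3$, the pressure $P\in\R$ and the director $d\in\Sp^2$ of
a nematic liquid crystal, and
$(\nabla d\odot\nabla d)_{ij}=\langle\partial_id,\partial_jd\rangle$. As in \cite{LW}, the
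physical constants are normalized to one.

Lin \cite{Lin} introduced \eqref{EL} as a reduction of the theory of Ericksen \cite{E} and
Leslie \cite{Le}. Lin-Liu \cite{LL} solved its Ginzburg-Landau approximation, in which
$|\nabla d|^2d$ is replaced by $\epsilon^{-2}(1-|d|^2)d$. The obstacle to letting
$\epsilon\to0$ is the quadratic term $\nabla d\odot\nabla d$, since the energy gives only weak
convergence of $\nabla d$ in $L^2$. In dimension two, global weak solutions were constructed
by Lin-Lin-Wang \cite{LLW} and Hong \cite{H}, and the limit $\epsilon\to0$ was justified by
Kortum \cite{K} and Du-Huang-Wang \cite{DHW}.

In dimension three, Lin-Wang \cite{LW} obtained global weak solutions when $d_0$ lies in a closed
hemisphere. They prove strong convergence of $\nabla d$ on almost every time slice. This takes
an almost monotonicity formula, a small energy theory built on Hardy-BMO duality and Morrey
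space estimates, the rectifiability of the concentration set, and a blow-up argument that
produces a harmonic two-sphere. The extensions to compressible flows \cite{LLaW}, to
non-isothermal flows \cite{DLW}, and recently to rough bounded domains and immersed rigid bodies
\cite{BN} rest on the same compactness theory. We know of no earlier proof that avoids it. The
proof below uses only the choice of test functions, the theorems of Sobolev and Rellich, and
basic facts about the Dirichlet Laplacian.

We first fix the notation. Set $\Sp^2_+=\{y\in\Sp^2:y^3\ge0\}$. Let $\mathcal V$ be the space of
divergence free fields in $C_c^\infty(\Omega,\R^3)$, and let ${\bf H}$ and ${\bf J}$ be its
closures in $L^2$ and in $H^1$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and
$U\Subset\Omega$ always denotes a smooth bounded domain with $\overline U\subset\Omega$.
A pair $(u,d):\Omega\times[0,\infty)\to\R^3\times\Sp^2$ is a \emph{global weak solution} of
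\eqref{EL}--\eqref{IBC} if
\begin{itemize}
\item $u\in L^\infty(0,T;{\bf H})\cap L^2(0,T;{\bf J})$ and
$d-d_0\in L^\infty(0,T;H^1_0(\Omega))$ for all $T<\infty$;
\item $(u(t),\nabla d(t))\to(u_0,\nabla d_0)$ in $L^2(\Omega)$ and $d(t)\to d_0$ in
$L^2_{\rm loc}(\Omega)$ as $t\downarrow0$;
\item \eqref{EL}$_3$ holds in the sense of distributions, and for all $\varphi\in\mathcal V$ and
$t\ge0$,
\begin{equation}\label{weakNS}
\int_\Omega (u(t)-u_0)\cdot\varphi
+\int_0^t\!\!\int_\Omega(\nabla u-u\otimes u-\nabla d\odot\nabla d):\nabla\varphi=0.
\end{equation}
\end{itemize}
As usual, the pressure is then recovered as a distribution by de Rham's theorem \cite{T}.

\begin{thm}\label{main}
Let $\Omega\subset\R^3$ be any domain, let $u_0\in{\bf H}$, and let $d_0:\Omega\to\Sp^2_+$
satisfy $\nabla d_0\in L^2(\Omega)$. Then \eqref{EL}--\eqref{IBC} has a global weak solution
$(u,d)$ such that
\begin{itemize}
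\item[(i)] $u\in L^\infty(0,\infty;L^2(\Omega))$ and $\nabla u\in L^2(\Omega\times(0,\infty))$;
\item[(ii)] $\nabla d\in L^\infty(0,\infty;L^2(\Omega))$ and $d^3\ge0$ a.e.;
\item[(iii)] for every $t\ge0$,
\begin{equation}\label{energy}
\int_\Omega(|u|^2+|\nabla d|^2)(t)
+2\int_0^t\!\!\int_\Omega\big(|\nabla u|^2+\big|\Delta d+|\nabla d|^2d\big|^2\big)\le E_0,
\end{equation}
where $E_0=\int_\Omega(|u_0|^2+|\nabla d_0|^2)$.
\end{itemize}
\end{thm}

\begin{rem}
For bounded $\Omega$, (i) and (ii) give $u\in L^2(0,\infty;H^1)$ and
$d\in L^\infty(0,\infty;H^1)$. So Theorem \ref{main} contains \cite[Theorem 1.1]{LW}. It also
contains the case $\Omega=\R^3$ of that theorem, where $H^1$ has to be read as the homogeneous
space because $|d|=1$. The further property that almost every slice $d(t)$ is a suitable
approximated harmonic map \cite[Remark 1.2]{LW} is recovered in Remark \ref{suitable}. We do not
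reprove the separate compactness results \cite[Theorems 1.3, 6.1, 7.1]{LW}, which allow ranges
larger than a hemisphere.
\end{rem}

Here is the idea of the proof. Let $d_k$ be Ginzburg-Landau approximations with
$\epsilon^{-2}=k$ and weak limit $d$. Put $f_k=k(1-|d_k|^2)$ and $\zeta_k=\eta(d_k-d)$, where
$\eta$ is a cut-off function in space and time. There are three ingredients.

\smallskip
\noindent(a) Since $|d_k|\le1=|d|$, testing the equation of $d_k$ with $\eta\zeta_k$ gives
$$\iint|\nabla\zeta_k|^2\le\frac12\iint f_k|\zeta_k|^2+o(1).$$

\noindent(b) The component $d_k^3$ is a nonnegative solution of a linear parabolic equation with
potential $f_k$. If $d_0^3\not\equiv0$, then $\log d_k^3$ is locally bounded in $L^2_tH^1_x$,
uniformly in $k$, and this yields the Hardy inequality
$$\iint f_k|\zeta_k|^2\le\iint|\nabla\zeta_k|^2+o(1).$$
Because of the factor $\frac12$ in (a), it follows that $\nabla\zeta_k\to0$ in $L^2$.

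\smallskip
\noindent(c) If $d_0^3\equiv0$, no penalization is needed. We solve a linear equation for the
angle through which $d_0$ turns, and the test in (a) alone gives strong convergence.

\smallskip
The ingredients have well known sources. Dividing by a positive component is the mechanism behind
the uniqueness theory of harmonic maps into a hemisphere; see J\"ager-Kaul \cite{JK} and, for the
closed hemisphere, Sandier-Shafrir \cite{SS}. The closest antecedent of (a) and (b) is the work of
Ignat-Nguyen-Slastikov-Zarnescu \cite{INSZ}, who combine an expansion of the Ginzburg-Landau
energy with the elliptic Hardy inequality to study the uniqueness of minimizers. The bound on the
logarithm is an argument of Nash \cite{N}; see also Moser \cite{M}. The approximation is a variant
of the Galerkin scheme of \cite{LL}, the invariance of the half ball is from
\cite[Section 2]{LW}, and the cross product form of \eqref{EL}$_3$ is due to Chen \cite{C} and
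Shatah \cite{S}. What we add is the observation that a space-time Hardy inequality holds uniformly
in $k$, with a drift controlled only by the energy, and that it forces strong convergence.

Section 2 constructs the approximate solutions and their weak limit. Section 3 proves the Hardy
inequality, and Section 4 deduces the strong convergence of the gradients. Section 5 completes the
proof of Theorem \ref{main}.

\section{Approximate solutions and the maximum principle}

This section sets up the approximation and collects the consequences of the energy inequality.
Choose a sequence $\varphi_1,\varphi_2,\dots$ that is dense in $\mathcal V$ for the norm of
$H^3(\R^3)$, and let $V_k$ be the span of $\varphi_1,\dots,\varphi_k$. We describe the director by
an unknown $w(t)\in H^1_0(\Omega)$, in one of two ways.

\smallskip
\noindent{\it Case I: $d_0^3\not\equiv0$.} Here $w$ takes values in $\R^3$, and we set
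$$d=d_0+w,\qquad A=\nabla d_0,\qquad N=k(1-|d|^2)d.$$

\noindent{\it Case II: $d_0^3\equiv0$.} Here $w$ is real. Identifying $\R^2\times\{0\}$ with
$\mathbb C$, we set
$$d=e^{iw}d_0,\qquad A=d_0^1\nabla d_0^2-d_0^2\nabla d_0^1,\qquad N=0.$$
Since $|d_0|=1$, we have $\nabla d_0=iAd_0$. Thus $\nabla d_0^1$ and $\nabla d_0^2$ are parallel,
and $\operatorname{curl}A=2\nabla d_0^1\times\nabla d_0^2=0$.

\smallskip
Put $D=(D_1,D_2,D_3)=A+\nabla w$. Then $\nabla d=D$ in Case I and $\nabla d=iDd$ in Case II. In
both cases $D$ is locally a gradient, and
$(\nabla d\odot\nabla d)_{jl}=\langle D_j,D_l\rangle$. The $k$-th approximate problem is to find
$u(t)\in V_k$ and $w(t)\in H^1_0(\Omega)$ with
\begin{gather}
\frac{d}{dt}\int_\Omega u\cdot\varphi
+\int_\Omega(\nabla u-u\otimes u-\nabla d\odot\nabla d):\nabla\varphi=0
\quad\text{for all }\varphi\in V_k,\label{appu}\\
\partial_tw+u\cdot D=\dv D+N=:\sigma,\label{appw}
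\end{gather}
where $w(0)=0$ and $u(0)$ is the $L^2$-projection of $u_0$ onto $V_k$. Let
$\tau=\partial_td+u\cdot\nabla d$. Then $\tau=\sigma$ in Case I and $\tau=i\sigma d$ in Case II.
In both cases $|\tau|=|\sigma|$, $|\partial_td|=|\partial_tw|$, and
\begin{equation}\label{cross}
d\times\tau=\dv(d\times\nabla d).
\end{equation}

\begin{lemma}\label{approx}
The problem \eqref{appu}--\eqref{appw} has a solution $u\in C^1([0,\infty);V_k)$,
$w\in C([0,\infty);H^1_0)$ with $\partial_tw,\ \dv D\in L^2(\Omega\times(0,T))$ for all $T<\infty$.
It satisfies
\begin{equation}\label{appenergy}
\int_\Omega\Big(|u|^2+|\nabla d|^2+\frac k2(1-|d|^2)^2\Big)(t)
+2\int_0^t\!\!\int_\Omega(|\nabla u|^2+|\tau|^2)\le E_0
\end{equation}
for all $t\ge0$, and $\sup_{t\le T}\|w(t)\|_{H^1}\le C(T)$ with $C(T)$ independent of $k$.
\end{lemma}

\begin{proof}
We recall a consequence of the spectral theorem for the Dirichlet Laplacian, valid in any open
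set. For $T\le1$, $z_0\in H^1_0$ and $g\in L^2(\Omega\times(0,T))$, the problem
$\partial_tz-\Delta z=g$, $z(0)=z_0$ has a unique solution $z\in C([0,T];H^1_0)$ with
$\partial_tz,\Delta z\in L^2(\Omega\times(0,T))$, and
$$\sup_{t\le T}\|z(t)\|_{H^1}\le C\big(\|z_0\|_{H^1}+\|g\|_{L^2(\Omega\times(0,T))}\big),\qquad
\frac{d}{dt}\|\nabla z\|_2^2=-2\int_\Omega\langle\Delta z,\partial_tz\rangle.$$
Let $a\in H^1_0$ solve $a-\Delta a=\dv A$, and put $z=w-a$. Then $\dv D=a+\Delta z$, so
\eqref{appw} reads
$$\partial_tz-\Delta z=a-u\cdot D+N,\qquad z(0)=-a.$$
The right side maps $(u,z)\in V_k\times H^1_0$ into $L^2$ and is Lipschitz on bounded sets. Indeed,
$V_k\subset L^\infty$, $H^1_0\subset L^2\cap L^6$, and in Case I we have
$N=-k(2\langle d_0,w\rangle+|w|^2)(d_0+w)$. Likewise \eqref{appu} is an ordinary differential
equation for $u$ whose right side is Lipschitz on bounded sets of $V_k\times H^1_0$. The
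contraction principle in $C([0,T];V_k\times H^1_0)$ gives a solution for small $T$, which can be
continued as long as $\|u\|_2+\|w\|_{H^1}$ stays bounded.

Let $W=\frac k4(1-|d|^2)^2$, which is zero in Case II. For a.e.\ $t$, $D$ is locally the gradient
of a function with Laplacian in $L^2$. Hence $D\in H^1_{\rm loc}$ and, summing over $l$,
\begin{equation}\label{stress}
\langle\tau,\partial_jd\rangle=\langle\sigma,D_j\rangle
=\partial_l\langle D_l,D_j\rangle-\partial_j\big(\tfrac12|D|^2+W\big).
\end{equation}
Since $u(t)\in\mathcal V$, we obtain from \eqref{appw} and \eqref{stress} that
$$\frac{d}{dt}\int_\Omega\big(\tfrac12|D|^2+W\big)=-\int_\Omega\langle\sigma,\partial_tw\rangle
=-\|\sigma\|_2^2-\int_\Omega\nabla d\odot\nabla d:\nabla u.$$
Adding \eqref{appu} with $\varphi=u(t)$ and integrating in time gives \eqref{appenergy}. In
particular $\|w\|_6\le C\|\nabla w\|_2\le C(\|D\|_2+\|A\|_2)\le C$. Finally,
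$$\frac12\frac{d}{dt}\|w\|_2^2\le\|\sigma\|_2\|w\|_2+\|u\|_3\|D\|_2\|w\|_6
\le\|\sigma\|_2\|w\|_2+C\|u\|_{H^1},$$
so $\|w\|_2\le C(T)$ on $[0,T]$ by \eqref{appenergy} and Gronwall's lemma. The solution is
therefore global.
\end{proof}

\begin{lemma}\label{MP}
The solution of Lemma \ref{approx} satisfies $|d|\le1$ and $d^3\ge0$.
\end{lemma}

\begin{proof}
Only Case I needs a proof. Let $\Pi$ be the nearest point projection onto the convex set
$K=\{y\in\R^3:|y|\le1,\ y^3\ge0\}$, and let $\xi=d-\Pi(d)$. The map $y\mapsto y-\Pi(y)$ is
Lipschitz, vanishes on the range of $d_0$, and is the gradient of $\frac12|y-\Pi(y)|^2$. Hence
$\xi(t)\in H^1_0$ and $\xi(0)=0$. Also $\langle\nabla d,\nabla\xi\rangle\ge0$, since $\Pi$ is
$1$-Lipschitz. When \eqref{appw} is tested with $\xi$, the transport term integrates to zero, and
$$\frac12\frac{d}{dt}\|\xi\|_2^2\le k\int_\Omega(1-|d|^2)\langle d,\xi\rangle.$$
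We have $\langle d,\xi\rangle\ge0$ because $0\in K$, so the integrand is nonpositive where
$|d|\ge1$. Where $|d|<1$, we have $\xi=(0,0,\min\{d^3,0\})$ and $\langle d,\xi\rangle=|\xi|^2$.
The right side is thus at most $k\|\xi\|_2^2$, and $\xi\equiv0$ by Gronwall's lemma.
\end{proof}

From now on the approximate solutions carry the index $k$, and $u,w,d,D,\tau$ denote their limits.
By \eqref{appenergy} and Sobolev's inequality, $u_k$ is bounded in $L^2_tL^6_x$, so $u_k\cdot D_k$
is bounded in $L^2_tL^{3/2}_x$. Hence, for every $U\Subset\Omega$,
\begin{equation}\label{dt}
\partial_tw_k\ \text{ and }\ \partial_td_k\ \text{ are bounded in }L^2(0,\infty;L^{3/2}(U)).
\end{equation}

\begin{lemma}\label{weak}
Along a subsequence, for all $U\Subset\Omega$ and $T<\infty$,
\begin{itemize}
\item[(i)] $w_k\to w$ in $C([0,T];L^2(U))$ and $d_k\to d$ in $C([0,T];L^6(U))$;
\item[(ii)] $u_k\to u$ in $L^2(U\times(0,T))$ and weakly in $L^2(0,T;{\bf J})$;
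\item[(iii)] $(u_k,\nabla w_k,\nabla d_k)(t)\rightharpoonup(u,\nabla w,\nabla d)(t)$ in
$L^2(\Omega)$ for every $t\ge0$;
\item[(iv)] $\tau_k\rightharpoonup\tau=\partial_td+u\cdot\nabla d$ in $L^2(\Omega\times(0,\infty))$.
\end{itemize}
Moreover, $d$ takes values in $\Sp^2_+$, $d-d_0\in L^\infty(0,T;H^1_0)$, and $(u,\nabla d)$ is
weakly continuous in $L^2(\Omega)$ with $(u,d)(0)=(u_0,d_0)$.
\end{lemma}

\begin{proof}
The $w_k$ are bounded in $L^\infty(0,T;H^1_0)$. By \eqref{dt} they are equicontinuous in time with
values in $L^{3/2}(U)$, and by interpolation with $L^6$ also in $L^2(U)$. The theorems of Rellich
and Arzel\`a-Ascoli give the convergence of $w_k$, with $w\in L^\infty(0,T;H^1_0)$. Define $d$ as
$d_0+w$ or $e^{iw}d_0$, according to the case. Then $d-d_0\in L^\infty(0,T;H^1_0)$, and
$|d_k-d|\le|w_k-w|$. Since $|d_k|\le1$, this proves (i), and the assertions on $\nabla w$ and
$\nabla d$ follow from the uniform bounds. Lemma \ref{MP} and \eqref{appenergy} show that
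$d\in\Sp^2_+$.

For $\varphi\in V_j$, the functions $t\mapsto\int_\Omega u_k\cdot\varphi$, $k\ge j$, are uniformly
Lipschitz by \eqref{appu} and \eqref{appenergy}. As $\bigcup_jV_j$ is dense in ${\bf H}$, a
diagonal subsequence satisfies $u_k(t)\rightharpoonup u(t)$ for all $t$, where $u$ is weakly
continuous and $u(0)=u_0$. In particular $u_k(t)\to u(t)$ in $H^{-1}(U)$, boundedly in $t$.
Together with the bound in $L^2(0,T;{\bf J})$ and the inequality
$\|g\|_{L^2(U)}\le\epsilon\|g\|_{H^1(U)}+C_\epsilon\|g\|_{H^{-1}(U)}$, this proves (ii).
Finally, (iv) follows from (i)--(iii) and \eqref{appenergy}.
\end{proof}

\section{A Hardy inequality for the transported Ginzburg-Landau heat flow}

Throughout this section we are in Case I. Write $h=d_k^3\in[0,1]$ and $f_k=k(1-|d_k|^2)\ge0$, so
that
$$\partial_th+u_k\cdot\nabla h=\Delta h+f_kh.$$
For $0<\delta\le1$, the bounded function $v=\log\frac{2}{h+\delta}\ge0$ satisfies
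\begin{equation}\label{logeq}
\partial_tv+u_k\cdot\nabla v+|\nabla v|^2+\frac{f_kh}{h+\delta}=\Delta v.
\end{equation}
The constants below may depend on the data and on $U,s,T$, but never on $k$ or $\delta$.

\begin{lemma}\label{log}
For $U\Subset\Omega$ and $0<s<T<\infty$,
$$\int_s^T\|v(t)\|_{H^1(U)}^2\,dt\le C.$$
In particular, $h>0$ a.e.\ in $\Omega\times(0,\infty)$.
\end{lemma}

\begin{proof}
Choose $U'$ with $U\Subset U'\Subset\Omega$ and $d_0^3\not\equiv0$ on $U'$. Let
$\lambda_1<\lambda_2$ be the first two Dirichlet eigenvalues of $U'$, and let
$\phi\in C^\infty(\overline{U'})$ be the first eigenfunction, with $\phi>0$ in $U'$ and
$\int\phi^2=1$. With all integrals taken over $U'$, set
$$G(t)=\int v\phi^2,\qquad I(t)=\int|\nabla v|^2\phi^2,\qquad m(t)=\int h\phi^2.$$
The function $g=(v-G)\phi\in H^1_0(U')$ is orthogonal to $\phi$, and integration by parts gives
$\int|\nabla g|^2=I+\lambda_1\int g^2$. Hence
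\begin{equation}\label{poincare}
(\lambda_2-\lambda_1)\int(v-G)^2\phi^2\le I.
\end{equation}
Testing \eqref{logeq} with $\phi^2$ and dropping the term with $f_k$, we find
$$G'+I\le\int|\nabla v|\,\phi\,\big(2|\nabla\phi|+|u_k|\phi\big).$$
Since $\|u_k(t)\|_2^2\le E_0$, Young's inequality gives
\begin{equation}\label{G}
G'+\tfrac12I\le C.
\end{equation}

Next we bound $G$ at small positive times. The number $m(0)=\int d_0^3\phi^2$ is positive and
independent of $k$, and $|m(t)-m(0)|\le C\sqrt t$ by \eqref{dt}. So $m\ge\frac12m(0)$ on an
interval $[0,t_0]$ that is independent of $k$. Since $0\le h\le1$ and
$hv\le\sup_{r>0}r\log(2/r)<1$, it follows from \eqref{poincare} that
$$mG=\int hv\phi^2+\int h(G-v)\phi^2\le1+C\sqrt I.$$
Thus $G^2\le C(1+I)$ on $[0,t_0]$, and there \eqref{G} implies $G'+cG^2\le C$ for some $c>0$.
Therefore
$$(t^2G)'\le 2tG-ct^2G^2+Ct^2\le c^{-1}+Ct^2,$$
which gives $G(t)\le C/t$ for $0<t\le t_0$.

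We may assume $s\le t_0$. Integrating \eqref{G} from $s$ and using $G\ge0$, we obtain
$\sup_{[s,T]}G+\int_s^TI\le C$. By \eqref{poincare}, $\int v^2\phi^2\le G^2+CI$. As $\phi$ has a
positive lower bound on $U$, the estimate follows. Letting $\delta\downarrow0$ shows that
$\log h\in L^2(U\times(s,T))$, so $h>0$ a.e.
\end{proof}

In what follows, $\iint$ denotes integration over $\Omega\times(0,\infty)$.

\begin{lemma}\label{hardy}
Let $U\Subset\Omega$ and $0<s<T<\infty$. If $\zeta$ is a bounded $\R^3$-valued map with compact
support in $U\times(s,T)$, $\nabla\zeta\in L^2_{t,x}$ and $\partial_t\zeta\in L^2_tL^{3/2}_x$, then
$$\iint f_k|\zeta|^2\le\iint|\nabla\zeta|^2
+C\|\zeta\|_{L^\infty_tL^6_x}
\Big(\|\partial_t\zeta\|_{L^2_tL^{3/2}_x}+\|\zeta\|_{L^\infty_tL^6_x}\Big).$$
\end{lemma}

\begin{proof}
Test \eqref{logeq} with $|\zeta|^2$ and integrate by parts in space and in time:
\begin{align*}
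\iint\frac{f_kh}{h+\delta}|\zeta|^2
&=\iint\big(-\nabla v\cdot\nabla|\zeta|^2-|\nabla v|^2|\zeta|^2\big)\\
&\quad+\iint\big(2v\langle\zeta,\partial_t\zeta\rangle-|\zeta|^2\,u_k\cdot\nabla v\big).
\end{align*}
The first integrand on the right is at most
$2|\nabla v||\zeta||\nabla\zeta|-|\nabla v|^2|\zeta|^2\le|\nabla\zeta|^2$. By H\"older's
inequality, with norms taken on $U\times(s,T)$, the second integral is at most
$$2\|v\|_{L^2_tL^6_x}\|\zeta\|_{L^\infty_tL^6_x}\|\partial_t\zeta\|_{L^2_tL^{3/2}_x}
+\|\zeta\|_{L^\infty_tL^6_x}^2\|u_k\|_{L^2_tL^6_x}\|\nabla v\|_{L^2_{t,x}}.$$
The norms of $v$ and $u_k$ are bounded, by Lemma \ref{log}, \eqref{appenergy} and Sobolev's
inequality. Now let $\delta\downarrow0$, and use monotone convergence and $h>0$ a.e.
\end{proof}

\section{Strong convergence of the gradients}

We return to both cases and work along the subsequence of Lemma \ref{weak}.

\begin{thm}\label{strong}
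For all $U\Subset\Omega$ and $T<\infty$,
$$\lim_{k\to\infty}\int_0^T\!\!\int_U\big(|\nabla d_k-\nabla d|^2+k(1-|d_k|^2)^2\big)=0.$$
\end{thm}

\begin{proof}
The integrand is bounded in $L^\infty_tL^1_x$, so it is enough to prove that its integral tends to
zero on each compact subset of $\Omega\times(0,\infty)$. Fix
$\eta\in C_c^\infty(\Omega\times(0,\infty))$ and set $\zeta_k=\eta(w_k-w)$. Test
$-\dv D_k=N_k-\sigma_k$ with $\eta\zeta_k$. Writing $D_k=D+\nabla(w_k-w)$ with $D=A+\nabla w$, we
get
$$\iint|\nabla\zeta_k|^2=\iint\eta\langle N_k,\zeta_k\rangle
+\iint\big(|\nabla\eta|^2|w_k-w|^2-\eta\langle\sigma_k,\zeta_k\rangle
-\langle D,\nabla(\eta\zeta_k)\rangle\big).$$
In $L^2$ of the support of $\eta$ we have $w_k\to w$ and $\nabla(\eta\zeta_k)\rightharpoonup0$,
while $\sigma_k$ is bounded. Hence
\begin{equation}\label{test}
\iint|\nabla\zeta_k|^2=\iint\eta\langle N_k,\zeta_k\rangle+o(1).
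\end{equation}

In Case II we have $N_k=0$, so $D_k\to D$ in $L^2_{\rm loc}$. Since $|d_k|=1$ and $d_k\to d$
locally in measure, $\nabla d_k=iD_kd_k\to iDd=\nabla d$ in $L^2_{\rm loc}$, as claimed.

In Case I we have $N_k=f_kd_k$ and $\zeta_k=\eta(d_k-d)$. Because $|d|=1$,
$$2\langle d_k,d_k-d\rangle=|d_k-d|^2-(1-|d_k|^2),$$
and \eqref{test} becomes
\begin{equation}\label{half}
2\iint|\nabla\zeta_k|^2+\iint\eta^2k(1-|d_k|^2)^2=\iint f_k|\zeta_k|^2+o(1).
\end{equation}
By Lemma \ref{weak}(i), $\zeta_k\to0$ in $L^\infty_tL^6_x$. By \eqref{dt}, which passes to the
limit $d$, the sequence $\partial_t\zeta_k$ is bounded in $L^2_tL^{3/2}_x$. Lemma \ref{hardy}
therefore bounds the right side of \eqref{half} by $\iint|\nabla\zeta_k|^2+o(1)$. We conclude that
$$\iint|\nabla\zeta_k|^2+\iint\eta^2k(1-|d_k|^2)^2\to0.$$
Since $\eta$ is arbitrary, the theorem follows.
\end{proof}

\section{Global weak solutions and the proof of Theorem \ref{main}}

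It remains to check that the pair $(u,d)$ of Lemma \ref{weak} has the required properties.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\varphi\in V_j$, and integrate \eqref{appu} over $(0,t)$ for $k\ge j$. By Lemma \ref{weak}
and Theorem \ref{strong}, $u_k\otimes u_k$ and $\nabla d_k\odot\nabla d_k$ converge in $L^1$ on
$\operatorname{supp}\varphi\times(0,t)$, and we obtain \eqref{weakNS} for this $\varphi$. Since
$H^3(\R^3)\subset W^{1,\infty}(\R^3)$, each term of \eqref{weakNS} is continuous in $\varphi$ for
the $H^3$ norm. So \eqref{weakNS} holds for all $\varphi\in\mathcal V$.

By Lemma \ref{weak}, the identity \eqref{cross} passes to the limit:
$$\iint\langle d\times\tau,\xi\rangle=-\iint\langle d\times\partial_jd,\partial_j\xi\rangle$$
for all smooth $\xi$ with compact support in $\Omega\times(0,\infty)$, and by density for all
compactly supported $\xi\in L^2_tH^1_x$. Take $\xi=d\times\psi$ with
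$\psi\in C_c^\infty(\Omega\times(0,\infty),\R^3)$. As $|d|=1$, both $\partial_jd$ and
$\tau=\partial_td+u\cdot\nabla d$ are orthogonal to $d$, and we find
$$\iint\langle\tau,\psi\rangle
=\iint\big(-\langle\nabla d,\nabla\psi\rangle+|\nabla d|^2\langle d,\psi\rangle\big).$$
This is \eqref{EL}$_3$, and it identifies $\tau$ with $\Delta d+|\nabla d|^2d$.

The inequality \eqref{energy} now follows for every $t$ from \eqref{appenergy}, Lemma \ref{weak}
and weak lower semicontinuity. Together with $d^3\ge0$, this gives (i)--(iii). The boundary
conditions are contained in Lemma \ref{weak}. By the same lemma, as $t\downarrow0$ we have
$d(t)\to d_0$ in $L^2_{\rm loc}(\Omega)$ and
$(u(t),\nabla d(t))\rightharpoonup(u_0,\nabla d_0)$ in $L^2(\Omega)$. The last convergence is
strong because of \eqref{energy}.
\end{proof}

\begin{rem}\label{suitable}
Theorem \ref{strong} and Lemma \ref{weak}(iv) also allow us to pass to the limit in
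\eqref{stress}. Hence, for a.e.\ $t>0$ and all $Y\in C_c^\infty(\Omega,\R^3)$,
$$\int_\Omega\Big(\nabla d\odot\nabla d:\nabla Y-\frac12|\nabla d|^2\dv Y
+\langle\tau,Y\cdot\nabla d\rangle\Big)(t)=0.$$
Thus $d(t)$ is a suitable approximated harmonic map with tension field $\tau(t)\in L^2(\Omega)$,
in the sense of \cite[Definition 5.1]{LW}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BN} F. Brandt, V. Nguyen, {\it Existence of global weak solutions for a simplified
Ericksen-Leslie fluid interacting with a rigid body}. arXiv:2611.20677.

\bibitem{C} Y. Chen, {\it The weak solutions to the evolution problems of harmonic maps}.
Math. Z. {\bf 201} (1989), 69--74.

\bibitem{DHW} H. Du, T. Huang, C. Wang, {\it Weak compactness of simplified nematic liquid flows
in 2D}. arXiv:2006.04210.

\bibitem{DLW} H. Du, Y. Li, C. Wang, {\it Weak solutions of non-isothermal nematic liquid crystal
flow in dimension three}. arXiv:2001.01176.

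\bibitem{E} J. L. Ericksen, {\it Hydrostatic theory of liquid crystals}.
Arch. Rational Mech. Anal. {\bf 9} (1962), 371--378.

\bibitem{H} M.-C. Hong, {\it Global existence of solutions of the simplified Ericksen-Leslie
system in dimension two}. Calc. Var. Partial Differential Equations {\bf 40} (2011), 15--36.

\bibitem{INSZ} R. Ignat, L. Nguyen, V. Slastikov, A. Zarnescu, {\it On the uniqueness of
minimisers of Ginzburg-Landau functionals}. Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 53} (2020),
589--613.

\bibitem{JK} W. J\"ager, H. Kaul, {\it Uniqueness and stability of harmonic maps and their Jacobi
fields}. Manuscripta Math. {\bf 28} (1979), 269--291.

\bibitem{K} J. Kortum, {\it Concentration-cancellation in the Ericksen-Leslie model}.
Calc. Var. Partial Differential Equations {\bf 59} (2020), Paper No. 189.

\bibitem{Le} F. M. Leslie, {\it Some constitutive equations for liquid crystals}.
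Arch. Rational Mech. Anal. {\bf 28} (1968), 265--283.

\bibitem{Lin} F. H. Lin, {\it Nonlinear theory of defects in nematic liquid crystals; phase
transition and flow phenomena}. Comm. Pure Appl. Math. {\bf 42} (1989), 789--814.

\bibitem{LLW} F. H. Lin, J. Lin, C. Wang, {\it Liquid crystal flows in two dimensions}.
Arch. Ration. Mech. Anal. {\bf 197} (2010), 297--336.

\bibitem{LL} F. H. Lin, C. Liu, {\it Nonparabolic dissipative systems modeling the flow of liquid
crystals}. Comm. Pure Appl. Math. {\bf 48} (1995), 501--537.

\bibitem{LW} F. H. Lin, C. Wang, {\it Global existence of weak solutions of the nematic liquid
crystal flow in dimension three}. Comm. Pure Appl. Math. {\bf 69} (2016), 1532--1571.
Statements are numbered as in arXiv:1408.4146.

\bibitem{LLaW} J. Lin, B. Lai, C. Wang, {\it Global finite energy weak solutions to the
compressible nematic liquid crystal flow in dimension three}. arXiv:1408.4149.

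\bibitem{M} J. Moser, {\it A Harnack inequality for parabolic differential equations}.
Comm. Pure Appl. Math. {\bf 17} (1964), 101--134.

\bibitem{N} J. Nash, {\it Continuity of solutions of parabolic and elliptic equations}.
Amer. J. Math. {\bf 80} (1958), 931--954.

\bibitem{SS} E. Sandier, I. Shafrir, {\it On the uniqueness of minimizing harmonic maps to a
closed hemisphere}. Calc. Var. Partial Differential Equations {\bf 2} (1994), 113--122.

\bibitem{S} J. Shatah, {\it Weak solutions and development of singularities of the $SU(2)$
$\sigma$-model}. Comm. Pure Appl. Math. {\bf 41} (1988), 459--469.

\bibitem{T} R. Temam, {\it Navier-Stokes Equations: Theory and Numerical Analysis}.
North-Holland, Amsterdam, 1977.

\end{thebibliography}

\end{document}
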